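\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Blow-up for critical wave equations]
{A short proof of blow-up for critical semilinear wave equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wakasa and Yordanov on blow-up and lifespan for
$u_{tt}-\Delta_g u=|u|^p$ in $\R^n$, $n\geq 2$, when $p$ is the Strauss exponent.
The equation is tested twice. One positive solution of $\Delta_g\vp=\vp$ bounds the $L^p$ norm
of $u$ from below. One explicit solution of the flat wave equation, cut off in the variable
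$\log t$, bounds it from above. Comparing the two gives $T_\e\leq\exp(K\e^{-p(p-1)})$.
The argument needs no family of eigenfunctions, no nonlinear differential inequality and no
iteration. It also replaces exponential decay of the perturbation by decay of order
$|x|^{-1-\sigma}$, $\sigma>0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lifespan $T_\e$ of solutions to
\begin{equation}
\label{ivp}
\left\{
\begin{array}{ll}
u_{tt}-\Delta_g u=|u|^p, & x\in\R^n,\quad t>0,\\
(u,u_t)|_{t=0}=(\e u_0,\e u_1), & x\in\R^n,
\end{array}
\right.
\end{equation}
where $\Delta_g=\sum_{i,j}\partial_{x_i}g_{ij}(x)\partial_{x_j}$. The matrix $g=(g_{ij})$ is smooth
and symmetric, and for some $\gamma>0$ and $\sigma>0$,
\begin{align}
\label{g}
\sum_{i,j}g_{ij}(x)\xi_i\xi_j&\geq\gamma|\xi|^2,&&x,\xi\in\R^n,\\
\label{g1}
\sum_{i,j}\bigl(|\nabla g_{ij}(x)|+|g_{ij}(x)-\delta_{ij}|\bigr)&=O(|x|^{-1-\sigma}),&&|x|\to\infty.
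\end{align}
The power is the Strauss exponent $p_0(n)$, the positive root of
\begin{equation}
\label{strauss}
(n-1)p^2-(n+1)p-2=0.
\end{equation}

For $\Delta_g=\Delta$, Strauss~\cite{St81} conjectured that $p_0(n)$ separates blow-up from
small data global existence, as John~\cite{J79} had found for $n=3$. Blow-up at $p=p_0(n)$ is due
to Schaeffer~\cite{Sc85} for $n=2,3$, and to Yordanov \& Zhang~\cite{YZ06} and Zhou~\cite{Z07} for
$n\geq4$. The bound $T_\e\leq\exp(K\e^{-p(p-1)})$ was proved by Zhou~\cite{Z92,Z93} for $n=2,3$
and by Takamura \& Wakasa~\cite{TW11} for $n\geq 4$. Simpler proofs were given by
Zhou \& Han~\cite{ZH14} and by Ikeda, Sobajima \& Wakasa~\cite{ISW19}. Both use a self-similar
solution of the linear equation and finish with a nonlinear differential inequality.

For variable coefficients, the same bound was obtained by Wakasa \& Yordanov~\cite{WY19}, with
$O(e^{-\beta|x|})$ on the right side of (\ref{g1}). They construct solutions of
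$\Delta_g\vp_\lambda=\lambda^2\vp_\lambda$ with two-sided bounds uniform as $\lambda\to0$, and
integrate in $\lambda$ to get test functions. The resulting integral inequality is then iterated by
the slicing method of \cite{AKT00}. Liu \& Wang~\cite{LW19} extended this scheme to exponentially
small perturbations of radial long-range metrics. In the recent work of Ikeda, Tu \&
Wang~\cite{ITW26} on short-range damping and potentials, the main step is again the uniform
analysis of a family $\vp_\lambda$.

We show that for (\ref{ivp}) both the family $\vp_\lambda$ and the final iteration or nonlinear
differential inequality can be dropped.

\begin{thm}
\label{thm:main}
Let $n\geq2$, $p=p_0(n)$, and let $g$ satisfy (\ref{g}) and (\ref{g1}). Let $u_0\in H^1(\R^n)$ and
$u_1\in L^2(\R^n)$ be nonnegative, not identically zero, and supported in $\{|x|\leq R\}$, where
$R>1$. Let $\e>0$, and let $(u,u_t)\in C([0,T_\e),H^1(\R^n)\times L^2(\R^n))$ be a solution of
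(\ref{ivp}) with
\begin{equation}
\label{support}
\operatorname{supp}(u,u_t)\subset\{(x,t):|x|\leq t+R\}.
\end{equation}
Then $T_\e<\infty$. More precisely, there is $K=K(u_0,u_1,n,g,R)>0$ such that
\begin{equation}
\label{lifespan}
T_\e\leq\max\bigl\{(R+1)^2,\ \exp(K\e^{-p(p-1)})\bigr\}.
\end{equation}
In particular, $T_\e\leq\exp(K\e^{-p(p-1)})$ for $0<\e\leq\e_0$, with $\e_0=\e_0(u_0,u_1,n,g,R)$.
\end{thm}

\begin{rem}
Exponential decay implies (\ref{g1}), so this contains Theorem~1.1 of \cite{WY19}. Solutions are
understood in the same weak sense, recalled in (\ref{weak}). The symmetry of $g$ is only a
convenience: without it, replace $g$ by its transpose wherever $\Delta_g$ acts on a test function.
\end{rem}

The proof compares two estimates of the normalized norm
\begin{equation}
\label{A}
A(t)=\tau^{-\nu}\|u(\cdot,t)\|_{L^p},\qquad \tau=t+R+1,\qquad
\nu=(n-1)\Bigl(\frac1p-\frac12\Bigr).
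\end{equation}
The first is $A(t)\geq c\e$. This is the argument of Yordanov \& Zhang~\cite{YZ06}, and it needs
just one positive solution of $\Delta_g\vp=\vp$. The second says that, whatever the data, a mean of
$A^p$ over $\sqrt T<\tau<T$ is at most $C(\log T)^{-1/(p-1)}$. Together they give
$\log T\leq C\e^{-p(p-1)}$.

For the second estimate we are closest to \cite{ISW19}. As there, we multiply the equation by a
cut-off in time and by the self-similar solution of Zhou~\cite{Z07} and Zhou \& Han~\cite{ZH14}, which
we write as an average of plane waves. The difference is that our cut-off is a bump function of
$\log\tau/\log T$ rather than a function of $t/T$. This has two effects.
\begin{itemize}
\item Differentiating the cut-off gains $(\log T)^{-1}$, while the singularity on the light cone
costs only $(\log T)^{1-1/p}$. The net gain $(\log T)^{-1/p}$ lets H\"older's inequality finish the
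proof.
\item The cut-off vanishes for $\tau\leq\sqrt T$, and at later times $\Delta_g-\Delta$ produces a
harmless error. The flat self-similar solution can therefore be used as it is.
\end{itemize}
Logarithmic cut-offs are a familiar device in the test function method of Mitidieri \&
Pokhozhaev~\cite{MP01}, but we are not aware of an earlier use of them for this problem.

Section~2 constructs $\vp$, and Section~3 estimates the second test function. The upper bound for
$A$ is in Section~4. Section~5 contains the lower bound and completes the proof.

\medskip
\noindent\emph{Notation.}
We write $\Box_g=\partial_t^2-\Delta_g$, $p'=p/(p-1)$, $m=(n-1)/2$ and $q=m-1/p$.
Equation (\ref{strauss}) reads $m(p-1)=1+1/p$. It follows that $mp>1$ and $1/(p-1)<m$, and that
\begin{equation}
\label{exponents}
q>0,\qquad p'<n,\qquad p\nu=q-1.
\end{equation}
Directly from the definition of $\nu$, we also have $2m/p'-m=-\nu$. Decreasing $\sigma$, we may assume
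\begin{equation}
\label{sigma}
\sigma\leq1,\qquad(1+\sigma)p'<n.
\end{equation}
Positive constants $c$ and $C$ depend only on $n$, $g$ and $R$, and in Section~5 also on $u_0$ and
$u_1$. Condition (\ref{g1}) is used only through the inequality
\begin{equation}
\label{pert}
|(\Delta_g-\Delta)w|\leq C(1+|x|)^{-1-\sigma}\bigl(|\nabla w|+|\nabla^2w|\bigr),\qquad w\in C^2.
\end{equation}

\section{Elliptic equation with fixed parameter}

Let $P=1-\Delta_g$ and let $B$ be an open ball. We use three textbook facts from Gilbarg \&
Trudinger~\cite{GT}.
\begin{itemize}
\item[(a)] For smooth boundary values, the Dirichlet problem for $Pw=0$ in $B$ has a solution
$w\in C^2(\overline B)$ (Theorem~6.14).
\item[(b)] If $w\in C^2(\overline B)$, $Pw\geq0$ in $B$ and $w>0$ on $\partial B$, then $w>0$ in $B$
(Theorem~3.5).
\item[(c)] A uniformly bounded sequence of solutions to $Pw=0$ in $B$ has a subsequence converging in
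$C^2_{\rm loc}(B)$ to a smooth solution (Corollary~6.3 and Theorem~6.17).
\end{itemize}
The construction below is the usual one by barriers on expanding balls; compare \cite{ITW26}.
Since there is no small parameter, the barriers can be written down explicitly.

\begin{lem}
\label{lem:phi}
There is $\vp\in C^\infty(\R^n)$ such that
\[
\Delta_g\vp=\vp,\qquad 0<\vp(x)\leq C(1+|x|)^{-m}e^{|x|}.
\]
\end{lem}

\begin{proof}
Let $r=|x|$ and $w_a=r^{-a}e^r$. As $r\to\infty$,
\[
\Delta w_a=w_a''+\frac{2m}{r}w_a'=\Bigl(1+\frac{2(m-a)}{r}+O(r^{-2})\Bigr)w_a,
\]
and $|\nabla w_a|+|\nabla^2w_a|=O(w_a)$. By (\ref{pert}) and $\sigma\leq1$,
\[
Pw_m=O(r^{-1-\sigma})w_m,\qquad Pw_{m+\sigma/2}=(\sigma+o(1))r^{-1-\sigma/2}w_m.
\]
Take $h,k\in C^\infty(\R^n)$ with $h=w_m$ and $k=w_{m+\sigma/2}$ for $r\geq1$. Then $k>0$ and
$|Ph|\leq Pk$ outside a ball. Since $P1=1$, adding a large constant to $k$ makes both inequalities
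hold on all of $\R^n$. We still have $k/h\to0$ as $r\to\infty$.

By (a), solve $P\vp_j=0$ in $\{r<j\}$ with $\vp_j=h$ on $\{r=j\}$. Applying (b) to $k\pm(\vp_j-h)$
gives $|\vp_j-h|\leq k$. By (c) and a diagonal argument, a subsequence converges to a smooth
solution of $P\vp=0$ on $\R^n$ with $|\vp-h|\leq k$. Thus $\vp/h\to1$ as $r\to\infty$. This gives the
upper bound, and it shows that $\vp>0$ on all large spheres. By (b), $\vp>0$ everywhere.
\end{proof}

\section{Test function with logarithmic cut-off}

Recall that $\tau=t+R+1$, so that the cone in (\ref{support}) is $\{|x|\leq\tau-1\}$.
For $|x|<\tau$, define
\[
\Phi(x,t)=\int_{\Sph^{n-1}}(\tau-x\cdot\omega)^{-q}\,dS_\omega.
\]
This is an average of plane waves, so $\Phi_{tt}=\Delta\Phi$.

\begin{lem}
\label{lem:Phi}
If $t\geq 0$ and $|x|\leq\tau-1$, then $\Phi\geq c\tau^{-q}$ and
\begin{equation}
\label{Phi-upper}
\tau^{-1}\Phi+|\Phi_t|+|\nabla\Phi|+|\nabla^2\Phi|\leq C\tau^{-m}(\tau-|x|)^{-1/p'}.
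\end{equation}
\end{lem}

\begin{proof}
We have $1\leq\tau-x\cdot\omega\leq2\tau$. This gives the lower bound. It also shows that the left
side of (\ref{Phi-upper}) is at most $C\int_{\Sph^{n-1}}(\tau-x\cdot\omega)^{-q-1}dS_\omega$.
Let $\rho=\tau-|x|$ and write $x\cdot\omega=|x|\cos\theta$ with $\theta\in[0,\pi]$. Then
\[
\tau-x\cdot\omega=\rho+2|x|\sin^2\frac\theta2
\geq\frac12\Bigl(\rho+\tau\sin^2\frac\theta2\Bigr)\geq c(\rho+\tau\theta^2).
\]
Since $q+1-m=1/p'>0$, the substitution $\theta=(\rho/\tau)^{1/2}s$ yields
\[
\int_{\Sph^{n-1}}\frac{dS_\omega}{(\tau-x\cdot\omega)^{q+1}}
\leq C\int_0^\infty\frac{\theta^{2m-1}\,d\theta}{(\rho+\tau\theta^2)^{q+1}}
=C\tau^{-m}\rho^{-1/p'}.\qedhere
\]
\end{proof}

Fix a nonzero $\chi\in C_0^\infty((1/2,1))$ with $0\leq\chi\leq1$ and
$|\chi'|+|\chi''|\leq C\chi^{1/p}$. The $N$-th power of a bump function will do, for any integer
$N\geq2p'$. Given $T\geq(R+1)^2$, set
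\[
L=\log T>1,\qquad\zeta(t)=\chi\Bigl(\frac{\log\tau}{L}\Bigr).
\]
Then $\zeta$ is supported in $\{\sqrt T<\tau<T\}$, hence in $\{0<t<T\}$, and
\begin{equation}
\label{zeta}
\tau|\zeta'|+\tau^2|\zeta''|\leq CL^{-1}\zeta^{1/p}.
\end{equation}

\begin{lem}
\label{lem:box}
For all $T\geq(R+1)^2$ and $t\geq0$,
\[
\|\Box_g(\zeta\Phi)(\cdot,t)\|_{L^{p'}(|x|\leq\tau-1)}\leq CL^{-1/p}\,\tau^{-1-\nu}\zeta(t)^{1/p}.
\]
\end{lem}

\begin{proof}
We may assume $\sqrt T<\tau<T$, so that $\tau^{-\sigma}\leq e^{-\sigma L/2}\leq C/L$. Since
\[
\Box_g(\zeta\Phi)=\zeta''\Phi+2\zeta'\Phi_t-\zeta(\Delta_g-\Delta)\Phi,
\]
estimates (\ref{zeta}), (\ref{pert}) and (\ref{Phi-upper}) give, for $0<|x|\leq\tau-1$,
\begin{align*}
|\Box_g(\zeta\Phi)|
&\leq C\zeta^{1/p}\Bigl(\frac1{L\tau}+\frac1{|x|^{1+\sigma}}\Bigr)\tau^{-m}(\tau-|x|)^{-1/p'}\\
&\leq C\zeta^{1/p}L^{-1}\tau^{-1-m}\Bigl(\frac\tau{|x|}\Bigr)^{1+\sigma}(\tau-|x|)^{-1/p'}.
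\end{align*}
Put $|x|=\tau s$ and use $(1+\sigma)p'<n$ to get
\[
\int_{|x|\leq\tau-1}\Bigl(\frac\tau{|x|}\Bigr)^{(1+\sigma)p'}\frac{dx}{\tau-|x|}
=C\tau^{2m}\int_0^{1-1/\tau}\frac{s^{n-1-(1+\sigma)p'}}{1-s}\,ds\leq C\tau^{2m}L.
\]
The norm in question is therefore at most $C\zeta^{1/p}L^{-1+1/p'}\tau^{-1-m+2m/p'}$, which is the
claim.
\end{proof}

\section{A priori integral inequality}

That $u$ solves (\ref{ivp}) means that it takes the given data and satisfies
\begin{equation}
\label{weak}
\Bigl[\int u_t\phi\,dx\Bigr]_0^t-\int_0^t\!\!\int(u_t\phi_t-g\nabla u\cdot\nabla\phi)\,dx\,ds
=\int_0^t\!\!\int|u|^p\phi\,dx\,ds
\end{equation}
for all $t\in(0,T_\e)$ and $\phi\in C_0^\infty(\R^n\times[0,T_\e))$. Since $p<1+4/(n-1)$, Sobolev's
embedding and (\ref{support}) show that $u\in C([0,T_\e),L^p(\R^n))$. In particular, $A$ is
continuous. By (\ref{support}), we may use any $\phi$ that is smooth near the cone
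$\{|x|\leq\tau-1\}$, after multiplying it by a cut-off. Integration by parts then gives
\begin{equation}
\label{identity}
\Bigl[\int(u_t\phi-u\phi_t)\,dx\Bigr]_0^t+\int_0^t\!\!\int u\,\Box_g\phi\,dx\,ds
=\int_0^t\!\!\int|u|^p\phi\,dx\,ds.
\end{equation}

Let $d\mu=dt/(L\tau)$ on $\{\sqrt T<\tau<T\}$. This measure has total mass $1/2$, and
$\int\zeta\,d\mu=\int\chi(s)\,ds$ is a positive number independent of $T$.
The next estimate makes no use of the size or sign of the data.

\begin{prop}
\label{prop:upper}
If $(R+1)^2\leq T<T_\e$, then
\begin{equation}
\label{upper}
\int A^p\zeta\,d\mu\leq C(\log T)^{-1/(p-1)}.
\end{equation}
\end{prop}

\begin{proof}
Take $\phi=\zeta\Phi$ and $t=T$ in (\ref{identity}). The boundary terms vanish, so
\[
\int_0^T\!\!\int|u|^p\zeta\Phi\,dx\,dt=\int_0^T\!\!\int u\,\Box_g(\zeta\Phi)\,dx\,dt.
\]
On the left we use $\Phi\geq c\tau^{-q}$ and $\tau^{-q}\|u\|_{L^p}^p=A^p/\tau$, which is the critical
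relation $p\nu=q-1$. On the right we use H\"older's inequality in $x$ and Lemma~\ref{lem:box}.
Dividing by $L$, we obtain
\[
\int A^p\zeta\,d\mu\leq CL^{-1/p}\int A\zeta^{1/p}\,d\mu
\leq CL^{-1/p}\Bigl(\int A^p\zeta\,d\mu\Bigr)^{1/p}.
\]
The left side is finite, so it is at most $CL^{-p'/p}=CL^{-1/(p-1)}$.
\end{proof}

\section{Lower bound and lifespan}

It remains to bound $A$ from below, which we do as in \cite{YZ06}.

\begin{lem}
\label{lem:lower}
Under the assumptions of Theorem~\ref{thm:main}, $A(t)\geq c\e$ for $0\leq t<T_\e$.
\end{lem}

\begin{proof}
Let $U(t)=\int u(x,t)\vp(x)\,dx$, with $\vp$ from Lemma~\ref{lem:phi}. Taking $\phi=\vp$ in
(\ref{identity}) shows that $U\in C^2$ and $U''-U=\int|u|^p\vp\,dx\geq0$. Both $\int u_0\vp\,dx$ and
$\int u_1\vp\,dx$ are positive, so Duhamel's formula gives
\[
U(t)\geq U(0)\cosh t+U'(0)\sinh t\geq c\e e^{\tau}.
\]
On the other hand, splitting the radial integral at $\tau/2$, we find
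\[
\int_{|x|\leq\tau}\vp^{p'}dx\leq C\int_0^\tau(1+r)^{2m-mp'}e^{p'r}\,dr
\leq C\tau^{2m-mp'}e^{p'\tau}=C(\tau^{-\nu}e^\tau)^{p'}.
\]
By (\ref{support}) and H\"older's inequality, $U(t)\leq CA(t)e^\tau$. The lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $T_\e\leq(R+1)^2$, there is nothing to prove. Otherwise, let $(R+1)^2\leq T<T_\e$.
Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper} give
\[
c\e^p\leq\int A^p\zeta\,d\mu\leq C(\log T)^{-1/(p-1)}.
\]
Hence $\log T\leq K\e^{-p(p-1)}$, with $K$ independent of $T$ and $\e$. Letting $T$ increase to
$T_\e$ proves (\ref{lifespan}).
\end{proof}

\end{document}
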